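\documentclass[12pt]{iopart}

\usepackage{cite}

\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{{\rm sym}}
\newcommand{\brk}{{\rm br}}

\begin{document}

\title[The two phases of a Bose gas to all orders in $\eps$ and beyond]
{The symmetric and the symmetry-broken phase of an interacting Bose gas
to all orders in $\eps$ and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the momentum-shell renormalization group equations of the
finite-temperature Bose gas in the symmetric and in the symmetry-broken phase
when $n$ powers of the density are retained. For $n=2$ they are known to agree
to first order in $\eps=4-D$. It is shown that for every $n$ the two exponents
of the correlation length agree through order $\eps^{n-1}$ and differ at order
$\eps^n$. The leading truncation errors are found in closed form, and that of
the symmetry-broken phase is always the smaller one. Without expanding in
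$\eps$, we also prove that a suitable $n$ of order $1/\eps$ reduces the
discrepancy to at most $\exp[-(5-o(1))/\eps]$.
\end{abstract}

\section{Introduction}

Near its transition temperature an interacting Bose gas behaves like a classical
two-component field \cite{Singh,CreswickWiegel,FisherHohenberg}. Its critical
exponents can therefore be expanded in $\eps=4-D$, where $D$ is the spatial
dimension \cite{WilsonFisher}. In the full field theory this expansion describes
both sides of the transition with the same exponents \cite{BrezinWallaceWilson}.

Approximate renormalization group (RG) equations need not share this property.
The momentum-shell method \cite{WegnerHoughton,Hasenfratz} was applied to the
Bose gas in \cite{BijlsmaStoof,Andersen}. With two couplings, it gives in $D=3$
the correlation length exponent $\nu=0.532$ in the symmetric phase and
$\nu=0.686$ in the symmetry-broken phase. Metikas, Zobay and Alber \cite{MZA}
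showed that the two sets of equations become identical in the first-order
$\eps$-expansion. They attributed the discrepancy to an infrared divergence.

The same two schemes are widely used for classical fields, as polynomial
expansions of the potential about zero field \cite{Margaritis} and about its
minimum \cite{Alford,Tetradis}. Morris \cite{Morris} found numerically that the
first expansion approaches the untruncated result and then oscillates, and he
traced this to singularities at complex field. The Bose gas shows such
oscillations too \cite{Andersen}. Aoki \etal computed $\nu$ for the untruncated
potential through order $\eps^2$ \cite{Aoki1}. They also found numerically that
the expansion about the minimum is much more accurate, although it eventually
oscillates as well, and showed that it gives exact exponents for infinitely many
field components \cite{Aoki2}. Further numerical studies include
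\cite{Litim,Juettner}, and the choice of expansion point still matters in recent
calculations \cite{Kockler}. We know of no formula for the discrepancy at
general order, and of no bound on it that is uniform in the order.

Here we derive both. We retain $n\geq2$ powers of the density and denote the
relevant eigenvalue $1/\nu$ in the two phases by $\theta_n^\sym$ and
$\theta_n^\brk$. We allow $N\geq1$ real field components, with $N=2$ for the
Bose gas, and put
\[ a=\frac N2+1, \qquad h=\frac{3\eps}{N+8}. \]
Our first result is that there is a single formal power series
$\theta_\infty$ in $\eps$ such that, for each $n$,
\begin{eqnarray}
\theta_n^\sym&=&\theta_\infty+K_n\,(a)_n\,\eps^n+O(\eps^{n+1}),\label{ressym}\\
\theta_n^\brk&=&\theta_\infty+K_n\,(m_n-3m_{n-1})\,\eps^n+O(\eps^{n+1}).
\label{resbr}
\end{eqnarray}
Here $(a)_n=a(a+1)\cdots(a+n-1)$, and
\begin{equation}
\fl K_n=(-1)^n\,\frac{2n\,(N-1+3^{n+1})}{(N+8)^{n+1}},\qquad
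m_0=1,\quad m_1=0,\quad m_{k+1}=k(m_k+am_{k-1}).
\label{Km}
\end{equation}
The two coefficients of $\eps^n$ are never equal.

Our second result involves no expansion in $\eps$. Define
\begin{equation}
\fl \tau(y)=\frac{\sqrt{1+4y}-1}{2},\qquad
I(y)=-\int_0^y\ln\tau(y')\,dy'=\tau(y)+\frac{\tau(y)^2}{2}-y\ln\tau(y).
\label{rate}
\end{equation}
For any $0<s<2$ and $\eta>0$ there is an $\eps_0>0$ with the following property.
If $0<\eps<\eps_0$ and $2\leq n\leq n'\leq s/h$, the Wilson-Fisher fixed points
of these orders exist in both phases, each has exactly one relevant direction,
and
\begin{equation}
|\theta_n^X-\theta_{n'}^Y|\leq\exp\left[-\frac{I(hn)-\eta}{h}\right],
\qquad X,Y\in\{\sym,\brk\}.
\label{resunif}
\end{equation}
Since $I(2)=3/2$, the discrepancy can be made as small as
$\exp[-(N+8-o(1))/(2\eps)]$.

The expansion in Laguerre polynomials used below is standard, see e.g.\
\cite{OsbornTwigg}. So are weighted norms of Taylor coefficients, see e.g.\
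\cite{Hungria}. Our choice of weights follows the idea of Agmon's decay
estimates \cite{Agmon}.

\section{Derivation of RG equations}

We work in the local potential approximation, in which the derivative terms of
the action are not renormalized. Let $U(|\phi|^2)$ be the potential, including
the chemical potential. Let $E$ be the kinetic energy at the cutoff $\Lambda$,
and $d_D$ the area of the unit sphere divided by $(2\pi)^D$. We use the
dimensionless variables
\[ b=\beta E,\qquad x=\frac{2\beta E|\phi|^2}{d_D\Lambda^D},\qquad
u(x)=\frac1E\frac{\partial U}{\partial|\phi|^2},\qquad
q[u]=u+2x\,\partial_xu. \]
Each momentum shell contributes the free energy of its Bogoliubov modes
\cite{Andersen}. After rescaling, this gives
\begin{eqnarray}
\partial_lu=2u-(D-2)x\,\partial_xu+\partial_x\Phi_b,\qquad \partial_lb=-2b,
\label{quantum}\\
\Phi_b=2\ln\left[\frac2b\sinh\frac{b\Delta}{2}\right]-\frac b2(2+u+q),\qquad
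\Delta=\sqrt{(1+u)(1+q)}.\nonumber
\end{eqnarray}
The last term of $\Phi_b$ accounts for normal ordering.

The function $\Phi_b$ is analytic at $b=0$, where it equals
$\ln(1+u)+\ln(1+q)$. Thus $b$ only adds the eigenvalue $-2$ at a fixed point
with $b=0$. The other eigenvalues follow from $\partial_lu=F(u)$ with
\begin{equation}
\fl F(u)=2u-(2-\eps)x\,\partial_xu+\partial_x\Phi,\qquad
\Phi=(N-1)\ln(1+u)+\ln(1+q[u]).
\label{F}
\end{equation}
This is the Wegner-Houghton equation, written for general $N$.

At order $n$ the function $u$ is a polynomial of degree less than $n$. Let
$P_cf$ be the Taylor polynomial of $f$ of degree $n-1$ about $x=c$. In the
symmetric phase the RG equations are $\partial_lu=P_0F(u)$. For $n=2$ and
$u=-2M+2\bar Gx$ they are the equations for $M$ and $\bar G$ of \cite{MZA}.

To prepare for section 3, we study $\partial_lu=P_cF(u)$ for any fixed complex
$c$ with $|c|\leq a+1$. We write
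\[ t=h(x-c),\qquad L=t\,\partial_t,\qquad \sigma=\eps/h=(N+8)/3, \]
and $f_k$ denotes the coefficient of $t^k$ in $f$. Then
$q[v]=v+2(t+hc)\partial_tv$, and the derivative of $F$ is
\begin{equation}
\fl F'(u)v=2v-(2-\eps)(t+hc)\,\partial_tv
+h\,\partial_t\left[\frac{(N-1)v}{1+u}+\frac{q[v]}{1+q[u]}\right].
\label{DF}
\end{equation}

\subsection{$\eps$-Expansion}

Fix $n$ and put $u=\gamma t+hw$ with $w_1=0$. The function $h^{-1}P_cF(u)$ is
analytic at $h=0$, where it takes the value
\begin{equation}
\fl 2(1-L)w+\sigma\gamma t-2c\gamma
+P_c\,\partial_t[(N-1)\ln(1+\gamma t)+\ln(1+3\gamma t)].
\label{lead}
\end{equation}
The coefficient of $t$ is $\sigma\gamma(1-3\gamma)$, which has the simple zero
$\gamma=1/3$. The other coefficients then determine $w$, and in particular
$w_0=(c-a)/3$. The implicit function theorem gives a fixed point that is
analytic in $\eps$ and $c$. This is the Wilson-Fisher fixed point.

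In the variable $t$ we have $u=t/3+O(h)$ and $P_cF'(u)=2(1-L)+O(h)$. Hence there
is a simple analytic eigenvalue $\theta=2+O(h)$, with eigenvector $v=1+O(h)$.

For the rest of this subsection we use the variable $x$, and all estimates are
uniform on bounded discs. With $p=x-a$, the fixed point is $u=hp/3+O(\eps^2)$.
The first two terms of $F$ have degree less than $n$, so only $h\partial_t\Phi$
is affected by the truncation. Since $\Phi=(N-1)\ln(1+t/3)+\ln(1+t)+O(h)$, we
find
\begin{eqnarray}
\fl (1-P_c)F(u)=r\,(x-c)^n+O(\eps^{n+2}),\qquad
r=(-1)^n(N-1+3^{n+1})(h/3)^{n+1},\label{resid}\\
\fl (1-P_c)F'(u)v=O(\eps^{n+1}).\label{resid2}
\end{eqnarray}

We compare $u$ and $\theta$ with the quantities $\hat u$ and $\hat\theta$ of the
symmetric phase at any higher order, whose projection we call $\hat P$. At every
point $\bar u$ of the segment from $\hat u$ to $u$,
\[ \hat PF'(\bar u)=H+\eps x\partial_x+\frac h3Q(p,\cdot)+O(\eps^2), \]
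where
\[ H=2[x\partial_x^2+(a-x)\partial_x+1],\qquad
Q(f,g)=-\partial_x\{(N-1)fg+q[f]q[g]\}. \]
The operator $H$ has the simple eigenvalues $2(1-k)$, $k\geq0$. Its
eigenfunctions are the Laguerre polynomials orthogonal with respect to
\[ \langle f\rangle=\frac1{\Gamma(a)}\int_0^\infty f(x)\,x^{a-1}e^{-x}dx . \]
The eigenvalues $2$ and $0$ have the eigenfunctions $1$ and $p$, with dual
functionals $\langle f\rangle$ and $\pi(f)=\langle pf\rangle/a$. We have
$\langle x^k\rangle=(a)_k$. The identity
$\langle pf\rangle=\langle x\partial_xf\rangle$ shows that
$\langle p^k\rangle=m_k$. Direct evaluation gives
\[ \pi(x\partial_xp)=1,\qquad \pi(Q(p,p))=-2(N+8),\qquad Q(p,1)=-(N+2). \]

Write $u-\hat u=\alpha p+d$ with $\pi(d)=0$. By (\ref{resid}),
\[ \hat PF(u)-\hat PF(\hat u)=r(x-c)^n+O(\eps^{n+2}). \]
Since $H$ is invertible on the kernel of $\pi$, we get
$d=O(\eps^{n+1})+O(\eps\alpha)$. Applying $\pi$ then gives
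$[-\eps+O(\eps^2)]\alpha=r\pi((x-c)^n)+O(\eps^{n+2})$. Therefore
\begin{equation}
\alpha=-\frac r\eps\,\pi((x-c)^n)+O(\eps^{n+1}),\qquad d=O(\eps^{n+1}).
\label{alpha}
\end{equation}

We write the eigenvalue equation as $P_cF'(u)v+e=\theta v$. Here $e=0$, but
section 3 will need a term $e=O(\eps^n)$. By (\ref{resid2}),
$\hat PF'(u)v=\theta v-e+O(\eps^{n+1})$. By (\ref{alpha}),
\[ \hat PF'(u)v=\hat PF'(\hat u)v+\alpha Q(p,1)+O(\eps^{n+1}). \]
We apply the left eigenvector of $\hat PF'(\hat u)$ for $\hat\theta$, which is
$\langle\cdot\rangle+O(\eps)$, and obtain
\begin{equation}
\theta-\hat\theta=(N+2)\frac r\eps\,\pi((x-c)^n)+\langle e\rangle
+O(\eps^{n+1}).
\label{master}
\end{equation}
In particular, the coefficient of $\eps^k$ in $\theta_n^\sym$ is the same for all
$n>k$. These limiting coefficients define $\theta_\infty$. For $c=0$ we have
$\pi(x^n)=n(a)_n/a$. As $N+2=2a$ and $2nr/\eps=K_n\eps^n$, equation
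(\ref{master}) becomes (\ref{ressym}).

\subsection{Momentum-Shell Method}

We now keep $\eps>0$ unexpanded and allow all orders $2\leq n\leq s/h$, with
$s<2$ fixed. We work in the variable $t$ and write $P$ for $P_c$. Since
$\tau(s)<1$, we can fix $\delta>0$ and $\rho<1$ with $\tau(s)+\delta\leq\rho$.
For any numbers $\rho_k$ with
\begin{equation}
\tau(h\min\{k,n\})+\delta\leq\rho_k\leq\rho
\label{weights}
\end{equation}
we put $W_0=1$, $W_k=\rho_1\cdots\rho_k$ and
\[ \|f\|=\sum_k|f_k|W_k,\qquad \|f\|_+=\sum_k(k+1)|f_k|W_k. \]
For the largest weights, $W_k=\rho^k$, we write $\|f\|_\rho$ and
$\|f\|_{\rho+}$. The definitions imply
\begin{eqnarray}
\|fg\|\leq\|f\|_\rho\|g\|,\qquad &\|fg\|_+\leq\|f\|_{\rho+}\|g\|_+,\nonumber\\
\|\partial_tf\|\leq\delta^{-1}\|f\|_+,\qquad
&\|hP\partial_tf\|\leq s\delta^{-1}\|f\|.
\label{norms}
\end{eqnarray}

We call a polynomial $u$ of degree less than $n$ \emph{admissible} if
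$\|u-t/3\|_{\rho+}\leq Rh$. The large constant $R$ is chosen below. Constants
$C$, and the required smallness of $h$, may depend on $N$, $s$, $\delta$, $\rho$
and $R$. They do not depend on $n$, $c$ or the weights. An operator is called
$O(h)$ if its norm from $\|\cdot\|_+$ to $\|\cdot\|$ is at most $Ch$.

\medskip\noindent\emph{A tridiagonal matrix.}
For $0\leq k\leq n$ let $y_k$ lie in the closed complex disc with diameter
$[0,hk]$, and let $|y_{k+1}-y_k|\leq2h$. Consider
\begin{equation}
\fl ({\cal M}z)_k=z_k+z_{k-1}-y_{k+1}z_{k+1},\qquad 0\leq k<n,\qquad
z_{-1}=z_n=0.
\label{M}
\end{equation}
We claim that $\|{\cal M}^{-1}\|\leq C$, independently of $R$.

Put $\tau_k=\tau(y_k)$, so that $\tau_k(1+\tau_k)=y_k$. If $y_k\neq0$, then
${\rm Re}\,(1/y_k)\geq1/(hk)$. The integral representation
\[ \tau(y)=\frac1{2\pi}\int_0^4\sqrt{\frac{4-\xi}{\xi}}\,\frac{d\xi}{\xi+1/y} \]
therefore shows that ${\rm Re}\,\tau_k\geq0$ and $|\tau_k|\leq\tau(hk)$. Also
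$|\tau_{k+1}-\tau_k|\leq2h$, because $|\tau'(y)|\leq1$ for ${\rm Re}\,y\geq0$.

Define $(Az)_k=(1+\tau_{k+1})z_k$, $(Sz)_k=z_{k-1}$ and
$(Vz)_k=\tau_{k+1}z_{k+1}$. Multiplying out gives
\[ (A+S)(1-V)={\cal M}+{\rm diag}(\tau_{k+1}-\tau_k). \]
We have $\|A^{-1}\|\leq1$ and $\|S\|\leq\rho<1$. By (\ref{weights}),
$\|V\|\leq\max_k|\tau_k|/\rho_k\leq1/(1+\delta)$. Both factors thus have
uniformly bounded inverses, and the claim follows for small $h$.

\medskip\noindent\emph{The linearized flow.}
On polynomials of degree less than $n$ define
\[ Gf=f-hP[(1+t)^{-1}\partial_tf]. \]
Then $P[(1+t)Gf]={\cal M}f$ with $y_k=hk$, so $\|G^{-1}\|\leq C$. Moreover $G1=1$
and $1-G=O(h)$. The coefficient of $t$ in $(1-G)f$ involves only $f_1$ and $f_2$,
and is at most $Ch\|f\|$.

Let $u$ be admissible and $J=PF'(u)$. Then $\|(1+u)^{-1}\|_{\rho+}\leq C$ and
$\|(1+q[u])^{-1}-(1+t)^{-1}\|_\rho\leq Ch$. By (\ref{norms}), each of the
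following changes in (\ref{DF}) costs only $O(h)$:
\begin{itemize}
\item replacing $q[u]$ by $t$, and dropping the terms with $\eps$ or $c$;
\item dropping $hP\partial_t[(N-1)v/(1+u)+v/(1+t)]$;
\item replacing $hP\partial_t[Lv/(1+t)]$ by $(1-G)Lv$.
\end{itemize}
Hence
\begin{equation}
J=2-2GL+O(h)=2G(1-L)+O(h).
\label{J}
\end{equation}

The direction $t$ is almost marginal and needs a finer estimate. Equation
(\ref{DF}) gives $Jt=h\varphi$ with
\[ \varphi=\sigma t-(2-\eps)c
+P\partial_t\left[\frac{(N-1)t}{1+u}+\frac{3t+2hc}{1+q[u]}\right]. \]
The bracket is $(N-1)t/(1+t/3)+3t/(1+t)$ up to $O(h)$ in $\|\cdot\|_\rho$. Thus
$\|\varphi\|\leq C$ by (\ref{norms}), and
\begin{equation}
\varphi_1=-\sigma+O(h),\qquad (G^{-1}\varphi)_1=-\sigma+O(h).
\label{phi}
\end{equation}

For $v=v_1t+w$ with $w_1=0$ we now have
\[ G^{-1}Jv=hv_1G^{-1}\varphi+2(1-L)w+O(h\|w\|_+). \]
We use (\ref{phi}) for the coefficient of $t$, and $|1-k|\geq(k+1)/3$ for the
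coefficients with $k\neq1$. For small $h$ this yields
\begin{equation}
h|v_1|\leq C_0\|Jv\|,\qquad \|v-v_1t\|_+\leq C\|Jv\|,
\label{stab}
\end{equation}
where $C_0$ does not depend on $R$. Equations (\ref{J}) and (\ref{phi}) survive
averaging over admissible $u$, so (\ref{stab}) also holds for averages of $J$.
Averaging along a segment, we may take $v=\tilde u-u$ and
$Jv=PF(\tilde u)-PF(u)$ for any admissible $u$ and $\tilde u$.

\medskip\noindent\emph{The fixed point.}
Let $w^0$, with $w^0_1=0$, be the power series that makes (\ref{lead}) vanish for
$\gamma=1/3$ and without the projection. It is analytic for $|t|<1$. Put
$u^0=t/3+hPw^0$. Cauchy's estimates on a disc with radius between $\rho$ and $1$
give $\|Pw^0\|_{\rho+}\leq C_1$ and $\|PF(u^0)\|_\rho\leq C_1h^2$. The constant
$C_1$ is independent of $n$ and $R$.

Consider $PF(u)=\chi PF(u^0)$ for $0\leq\chi\leq1$. By (\ref{stab}), every
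admissible solution satisfies
\[ \|u-t/3\|_{\rho+}\leq(1+2C_0)C_1h+Ch^2. \]
If $R>(1+2C_0)C_1$ and $h$ is small, no solution lies on the boundary of the
admissible set. The implicit function theorem and compactness then continue the
solution $u^0$ from $\chi=1$ to $\chi=0$.

By (\ref{stab}), the resulting fixed point is the only admissible one. It is
analytic in $\eps$ and $c$, is real for real $c$, and satisfies
\begin{equation}
u_0=h(c-a)/3+O(h^2),\qquad u_1=1/3+O(h).
\label{u0}
\end{equation}
By uniqueness it continues the branch of subsection 2.1. For the same reason it
does not change if $\rho$ is moved closer to $1$.

\medskip\noindent\emph{The spectrum.}
Let $J$ be evaluated at the fixed point. For use in section 3 we allow an
additional term $v\mapsto v_0f$ in $J$, with $\|f\|_\rho\leq Ch$. It affects
neither (\ref{J}) nor $Jt$.

For $v=1+z$ with $z_0=0$, the equation $Jv=(2+\vartheta)v$ reads
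\[ 2Lz+\vartheta=G^{-1}[(J-2+2GL)(1+z)-\vartheta z]. \]
The left-hand side has norm at least $|\vartheta|+\|z\|_+$. By (\ref{J}), the
equation defines a contraction on a small ball of fixed radius. Its solution
gives an eigenvalue $\theta=2+O(h)$ with $\|v-1\|_{\rho+}\leq Ch$. This eigenvalue
is simple, because the linearization in $(\vartheta,z)$ is invertible.

No other eigenvalue has ${\rm Re}\,\lambda\geq0$. To see this, let $Jv=\lambda v$
with ${\rm Re}\,\lambda\geq0$ and $\|v\|_+=1$. Put $\zeta=\lambda/2-1$ and
$z=(\zeta+L)v$. We multiply (\ref{J}) by $1+t$ and use
$\partial_tL=t\partial_t^2+\partial_t$. This gives $\|{\cal M}z\|\leq Ch$ with
\[ y_0=y_1=0,\qquad y_k=hk\,\frac{k-1}{\zeta+k}\quad(k\geq2). \]
Since ${\rm Re}\,\zeta\geq-1$, the fraction has a reciprocal with real part at
least $1$. It changes by at most $1/k$ between $k$ and $k+1$. The assumptions on
(\ref{M}) are therefore met, and $\|z\|\leq Ch$.

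As $|\zeta+k|\geq k-1$, it follows that $\|v-v_0-v_1t\|_+\leq Ch$ and
$|\zeta v_0|+|(\zeta+1)v_1|\leq Ch$. This leaves two cases. In the first,
$\zeta=O(h)$ and $v$ is proportional to $1+O(h)$, so that $\lambda=\theta$. In
the second, we can normalize $v=t+f$ with $f_1=0$ and $\|f\|_+\leq Ch$. Then
(\ref{J}) gives $(Jf)_1=O(h^2)$, and
$\lambda=h\varphi_1+O(h^2)=-\eps+O(\eps^2)$. This contradicts
${\rm Re}\,\lambda\geq0$.

For $c=0$ we have thus constructed $\theta_n^\sym$ for all $n\leq s/h$.

\section{Symmetry-broken phase}

In the symmetry-broken phase one expands about the running condensate density
$x=\kappa$, defined by $u(\kappa)=0$. At fixed $x$, the derivative $\partial_lu$
is still a polynomial of degree less than $n$. Matching Taylor coefficients at
$\kappa$ therefore gives
\begin{equation}
\partial_lu=P_{\kappa(u)}F(u).
\label{broken}
\end{equation}
For $n=2$, with $\kappa=M/\bar G$, these are the symmetry-broken phase equations
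of \cite{BijlsmaStoof,MZA}.

The two phases can already be compared at any $b$. Let $F_b$ be the right-hand
side of the first equation in (\ref{quantum}), so that
\[ P_\kappa F_b-P_0F_b=-P_0(1-P_\kappa)F_b. \]
Let $g=\partial_xu(0)$ be small. Suppose that $\kappa=O(1)$, $u(0)=O(g)$, and
that the coefficient of $x^k$ in $u$ is $O(g^k)$. Then $\Phi_b$ is a bounded
analytic function of $gx$ on a fixed disc, uniformly for bounded $b$. For
$k\geq n$, the coefficient of $(x-\kappa)^k$ in $F_b$ is thus $O(C^kg^{k+1})$.
The RG equations of the two phases differ only by $O(g^{n+1})$. The case $n=2$ is
the identity found in \cite{MZA}.

A fixed point of (\ref{broken}) is a fixed point of section 2 for which $u(c)=0$.
Its linearization has one more term, because a perturbation $v$ moves $\kappa$ by
$-v(\kappa)/\partial_xu(\kappa)$. Since
$\partial_cP_cf=f^{(n)}(c)(x-c)^{n-1}/(n-1)!$, the linearized flow is
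$P_\kappa F'(u)v+e$ with
\begin{equation}
e=-n\,[F(u)]_n\,\frac{v_0}{u_1}\,t^{n-1},\qquad t=h(x-\kappa).
\label{e}
\end{equation}

\subsection{$\eps$-Expansion}

Since $w_0=(c-a)/3+O(h)$, the condition $u(c)=0$ has an analytic solution
$c=\kappa=a+O(\eps)$. In the variable $t$ the term (\ref{e}) is $O(h)$, so the
eigenvector is again $1+O(h)$. By (\ref{resid}),
\[ e=-n(N+8)\,\frac r\eps\,(x-a)^{n-1}+O(\eps^{n+1}). \]
The motion of the condensate thus contributes at the same order as the shift of
the fixed point. Inserting $e$ and $\pi(p^n)=m_{n+1}/a$ in (\ref{master}), we find
\[ \theta_n^\brk-\theta_\infty
=\frac r\eps\,[2m_{n+1}-n(N+8)m_{n-1}]+O(\eps^{n+1}). \]
By (\ref{Km}) and $2a=N+2$, the bracket equals $2n(m_n-3m_{n-1})$. This proves
(\ref{resbr}).

\subsection{Momentum-Shell Method}

We return to the setting of subsection 2.2. By (\ref{u0}) and Rouch\'e's theorem,
$u_0$ vanishes for exactly one $c$ with $|c-a|<1/2$. This value
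$\kappa=a+O(h)$ is real.

Fix $\rho_1$ with $\rho<\rho_1<1$. The construction with radius $\rho_1$ gives
$\|\Phi\|_{\rho_1}\leq C$. The coefficient $[F(u)]_n$ is $h(n+1)$ times the
coefficient of $t^{n+1}$ in $\Phi$, so
\[ \|e\|_\rho\leq Chn^2(\rho/\rho_1)^n|v_0|\leq Ch|v_0|. \]
This is the additional term allowed in our analysis of the spectrum. Hence
$\theta_n^\brk$ exists for all $n\leq s/h$ and is the only relevant eigenvalue.

It remains to prove (\ref{resunif}). Let $u,\theta,v$ belong to the symmetric
phase at order $n$. Let $u^\sharp,\theta^\sharp,v^\sharp$ belong to either phase
at an order $n'$ with $n\leq n'\leq s/h$, and let $c\in\{0,\kappa\}$ be their
expansion point. From now on $t=hx$, and $P$ is the projection of order $n$ at
the origin. We normalize $v(0)=v^\sharp(0)=1$ and put $\tilde u=Pu^\sharp$ and
$\tilde v=Pv^\sharp$. We take the smallest weights allowed by (\ref{weights}) and
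set
\[ \Omega=W_n\rho^{-n}=\prod_{k=1}^n\frac{\tau(hk)+\delta}{\rho}. \]

Suppose that $f$ is analytic and bounded by $C$ for $|t|\leq\rho_1$, and that it
vanishes to order $n-1$ at $t=hc$. We claim that $\|f\|\leq C\Omega$. Write
$f=(t-hc)^{n-1}\bar f$. The maximum principle gives $|\bar f|\leq C\rho^{-n}$ on
the disc, and hence $\|\bar f\|_\rho\leq C\rho^{-n}$. Furthermore
\[ \|(t-hc)^{n-1}\|\leq W_{n-1}(1+h|c|/\delta)^{n-1}\leq CW_n. \]
The claim follows from (\ref{norms}). It also holds for a zero at $t=0$.

We now use the construction of subsection 2.2 with a radius close to $1$,
together with Cauchy's estimates. They show that $u^\sharp-t/3$, $\tilde u-t/3$,
$v^\sharp-1$ and $\tilde v-1$ are all $O(h)$ on a disc of radius larger than
$\rho_1$. In particular, $\tilde u$ is admissible once $R$ is large enough, and
the following four functions are bounded for $|t|\leq\rho_1$.
\begin{itemize}
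\item $F(u^\sharp)$ and $[F'(u^\sharp)-\theta^\sharp]v^\sharp$ vanish at least to
order $n-1$ at $t=hc$. This follows from the fixed point and eigenvalue equations
and from (\ref{e}).
\item $F(\tilde u)-F(u^\sharp)$ and
$[F'(\tilde u)-\theta^\sharp]\tilde v-[F'(u^\sharp)-\theta^\sharp]v^\sharp$ vanish
at least to order $n-1$ at $t=0$. Indeed, $\tilde u-u^\sharp$ and
$\tilde v-v^\sharp$ vanish there to order $n$, and $q[\cdot]$ does not lower this
order.
\end{itemize}
The claim therefore gives
\begin{equation}
\|PF(\tilde u)\|\leq C\Omega,\qquad
\|P[F'(\tilde u)-\theta^\sharp]\tilde v\|\leq C\Omega.
\label{small}
\end{equation}

The first bound and (\ref{stab}) imply $\|\tilde u-u\|_+\leq C\Omega/h$. From
(\ref{DF}) and (\ref{norms}) we get
$\|P[F'(u)-F'(\tilde u)]\tilde v\|\leq C\|\tilde u-u\|_+$. With $J=PF'(u)$, the
second bound in (\ref{small}) then yields
$\|(J-\theta^\sharp)\tilde v\|\leq C\Omega/h$.

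Put $z=\tilde v-v$ and $\vartheta=\theta^\sharp-\theta$, so that $z_0=0$. By
(\ref{J}),
\[ (J-\theta^\sharp)\tilde v=(J-\theta)z-\vartheta\tilde v
=-G(2Lz+\vartheta)+O(h\|z\|_++h|\vartheta|). \]
Since $G^{-1}$ is bounded and $\|2Lz+\vartheta\|\geq|\vartheta|+\|z\|_+$, we
conclude that
\begin{equation}
|\theta^\sharp-\theta|\leq C\Omega/h.
\label{final}
\end{equation}

Finally, comparing the sum with an integral gives
\[ h\ln\Omega=-I(hn)+\int_0^{hn}\ln\frac{1+\delta/\tau(y)}{\rho}\,dy+O(h). \]
The integral tends to zero as $\delta\to0$ and $\rho\to1$, uniformly for
$hn\leq2$. We choose $\delta$ and $\rho$ so that it is less than $\eta/2$, and
then take $h$ small. We apply (\ref{final}) to $\theta_n^X$ and to
$\theta_{n'}^Y$. The triangle inequality gives (\ref{resunif}).

\section{Comparison and Conclusion}

By (\ref{Km}), all $m_k$ are non-negative. Expanding $x^n=(p+a)^n$ and using
$na\geq3$, we obtain
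\[ (a)_n\geq m_n+na\,m_{n-1}+a^n>|m_n-3m_{n-1}|. \]
Thus, for every $n$, the two phases agree through order $\eps^{n-1}$ and no
further. The symmetry-broken phase always has the smaller leading error.

The ratio of the two leading errors tends to $e^{-a}$ as $n\to\infty$. Indeed,
\[ \frac{m_n}{(a)_n}=\sum_{j=0}^n\frac{(-a)^j}{j!}
\prod_{i=0}^{j-1}\frac{n-i}{n-i+a-1}, \]
where each product is at most $1$ and tends to $1$, while
$m_{n-1}/(a)_n\to0$. For the Bose gas the coefficients of $\eps^n$ are
\begin{center}
\begin{tabular}{lrrrr}
\hline
$n$ & 2 & 3 & 4 & 5\\
\hline
$\theta_n^\sym-\theta_\infty$ & $0.672$ & $-1.1808$ & $2.3424$ & $-5.256$\\
$\theta_n^\brk-\theta_\infty$ & $0.224$ & $0.0984$ & $0.23424$ & $-0.4088$\\
\hline
\end{tabular}
\end{center}

The ratio does not depend on the form of the cutoff. A smooth cutoff replaces
$\ln(1+z)$ in (\ref{F}) by an analytic function, which rescaling brings to the
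form $z-z^2/2+\sum_{j\geq3}\ell_jz^j$. Subsections 2.1 and 3.1 still apply, and
$K_n$ is only multiplied by $(-1)^n(n+1)\ell_{n+1}$.

The first column of the table can be checked independently. Expanding the
eigenvalues of the two-coupling equations for $N=2$ directly gives
\[ \theta_2^\sym=2-0.4\eps+0.4\eps^2+O(\eps^3),\qquad
\theta_2^\brk=2-0.4\eps-0.048\eps^2+O(\eps^3). \]
After subtracting the tabulated errors, both give
$\theta_\infty=2-0.4\eps-0.272\eps^2+\cdots$. This is the result
$\nu=0.5+0.1\eps+0.088\eps^2+\cdots$ of \cite{Aoki1}.

The discrepancy discussed in \cite{MZA} therefore reappears within the
$\eps$-expansion, as
\[ \nu_2^\sym-\nu_2^\brk=-0.112\,\eps^2+O(\eps^3). \]
This has the sign and roughly the size of the value $-0.15$ in $D=3$. Its origin
is the Taylor remainder (\ref{resid}), rather than an infrared divergence.

The coefficients in (\ref{ressym}) and (\ref{resbr}) grow factorially, so these
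formulae alone do not say how small the discrepancy can be made at a given
$\eps$. The bound (\ref{resunif}) supplies such an estimate. For every $\eta>0$
there is an $s<2$ such that, with $n=\lfloor s/h\rfloor$ and $\eps$ small enough,
\begin{equation}
|\nu_n^\sym-\nu_n^\brk|\leq\exp\left[-\frac{N+8-\eta}{2\eps}\right].
\end{equation}
For the Bose gas this is $\exp[-(5-o(1))/\eps]$, with $n$ close to $20/(3\eps)$.
The two phases then agree beyond all orders in $\eps$. The range $hn<2$ ends
where $\tau(hn)$ reaches $1$, the distance to the singularity of $\ln(1+t)$. This
is in line with the explanation given by Morris \cite{Morris} for the limited
accuracy of polynomial truncations.

These results have three limitations. They concern the local potential
approximation, whose exponent differs from that of the full theory at order
$\eps^2$ \cite{Aoki1}; the accuracy of the derivative expansion is a separate
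problem \cite{Morris2026}. We have not computed $\eps_0$, so we make no claim at
$D=3$ itself. Finally, while the order $\eps^n$ in (\ref{ressym}) and
(\ref{resbr}) is exact, we have not shown that the rate $I$ in (\ref{resunif}) is
attained.

\end{document}
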